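\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Low-energy atomic scattering: optimal error bounds for the on-shell relation between potential and phase shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The on-shell approximation estimates the s-wave component $V_0(k)$ of an interaction potential from the s-wave phase shift. It was recently tested in dimensions $D=1,2,3$ on two solvable models, and found to be exact at leading order in the coupling. We determine its optimal error for general central potentials. A dimensionless parameter $\kappa$, built from two first-order integrals of $|V|$, controls the error through an explicit function $E(\kappa)=2\kappa/\sqrt3+O(\kappa^2)$, which is the same for all dimensions and momenta. The bound is attained at every nonzero momentum, and the approximation can diverge precisely when $\kappa\ge\pi/4$. For potentials made of repulsive and attractive layers we find, at any coupling, the exact range of phase shifts compatible with three first-order integrals per layer. For potentials of one sign we obtain optimal upper and lower bounds on $V_0(k)$ that involve only the phase shift and contain no cutoff. Finally, we give optimal bounds on the errors of the low-momentum couplings $g_0$ and $g_2$, for which the delta shell is the worst case.
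\end{abstract}

\section{Introduction}

The properties of a dilute ultracold gas depend on the interatomic forces mainly through s-wave collisions \cite{pethick}. Experiments give access to scattering data, while a many-body theory is written in terms of a potential, or of the couplings of its low-momentum expansion \cite{braaten}. A relation between the two descriptions is therefore needed, both in three dimensions and in the planar and linear geometries produced by tight traps.

The on-shell (OS) approximation of Lorenzi, Bardin and Salasnich \cite{lbs} provides an algebraic relation of this kind for $D=1,2,3$. Lorenzi and Salasnich \cite{ls} compared it with the exact solutions for the square well and the delta shell. For these two models they showed that it is exact at leading order in the coupling, and they observed that it improves at high momentum. They did not give a bound on the error.

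For $D=1,3$ the OS relation is the Born approximation for $\tan\delta_0$, read in the inverse direction. Its leading-order validity for a general potential is thus implicit in classical work on the Born series \cite{jostpais,kohn}, and we do not claim it as new. That work estimates the remainder through the norm of an integral kernel. Further bounds on phase shifts come from the variable-phase method \cite{calogero,chadan}, on which we build, and from trial wavefunctions, an approach that goes back to Kato \cite{kato} and was recently extended in Ref.~\cite{lawrence}. High orders of the zero-energy Born series have been computed for particular profiles \cite{kaiser}. To our knowledge, the worst-case error at nonzero momentum has not been determined.

In this article we compute that error in closed form and identify the potentials that produce it. The same method gives optimal bounds at strong coupling, and an optimal replacement of the OS relation by two inequalities. All the results are analytic.

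The plan is the following. In Section 2 we recall the OS approximation and write the scattering problem in a form common to all dimensions. In Section 3 we derive the four main results, Eqs.~(\ref{eq:main}), (\ref{eq:omega}), (\ref{eq:data}) and (\ref{eq:g}). Section 4 contains the conclusions. In Appendix A we construct the arrays of delta shells used to prove optimality, and in Appendix B we estimate the Born series at low momentum.

\section{Phase shift and interaction potential in variable-phase form}

Let $V(r)$ be a real central potential, $m$ twice the reduced mass, and $\hbar^2k^2/m$ the collision energy. The OS approximation \cite{lbs,ls} is
\begin{equation}\label{eq:os}
V_0^{\OS}(k)=-\frac{\hbar^2}{m}\times
\begin{cases}
2k\tan\delta_0(k)\,, & D=1\\
4\,[\cot\delta_0(k)-2\ell/\pi]^{-1}\,, & D=2\\
4\pi k^{-1}\tan\delta_0(k)\,, & D=3
\end{cases}
\end{equation}
where $\ell=\ln[k e^{\gamma_E/2}/(2\Lambda)]$, $\Lambda$ is a momentum cutoff and $\gamma_E$ is the Euler--Mascheroni constant. We measure lengths in an arbitrary fixed unit and set
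\begin{equation}
U(r)=\frac{m}{\hbar^2}V(r)\,,\qquad d\nu=r^{D-1}U(r)\,dr\,.
\end{equation}
We use the regular and irregular free solutions
\begin{equation}\label{eq:basis}
(\Phi,\Xi)=
\begin{cases}
\big(\cos kr,\ \ k^{-1}\sin kr\big)\,, & D=1\\[0.5ex]
\big(J_0(kr),\ \ \tfrac{\pi}{2}Y_0(kr)-\ell J_0(kr)\big)\,, & D=2\\[0.5ex]
\big((kr)^{-1}\sin kr,\ \ -r^{-1}\cos kr\big)\,, & D=3
\end{cases}
\end{equation}
whose Wronskian is $r^{D-1}(\Phi\Xi'-\Phi'\Xi)=1$. At $k=0$ one has $\Phi=1$, while $\Xi$ becomes $\Xi_0=r$, $\ln(r/R_\Lambda)$, $-1/r$ for $D=1,2,3$, with $R_\Lambda=e^{-\gamma_E/2}/\Lambda$. The potential can be any locally integrable function plus finitely many delta shells, provided that
\begin{equation}\label{eq:bc}
\bar b=\int\Phi^2\,|d\nu|<\infty\,,\qquad \bar c=\int\Xi^2\,|d\nu|<\infty\,.
\end{equation}

Following the variable-phase method \cite{calogero}, we write the regular s-wave solution as $\psi=A\Phi+B\Xi$, with $\psi'=A\Phi'+B\Xi'$. In terms of the column vectors $v=(A,B)$ and $e=(\Phi,\Xi)$, the radial Schr\"odinger equation becomes
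\begin{equation}\label{eq:system}
dv=\mathsf J\,e\,e^{T}v\,d\nu\,,\qquad v(0)=(1,0)\,,\qquad
\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
By Eq.~(\ref{eq:bc}) the coefficient is integrable, so that $v$ has a nonzero limit as $r\to\infty$. A delta shell of weight $\nu_0$ multiplies $v$ by $1+\nu_0\mathsf Jee^T=\exp(\nu_0\mathsf Jee^T)$. This equals the evolution with $e$ frozen over an auxiliary interval of length $|\nu_0|$. We insert such an interval at each shell, so that $v$ is absolutely continuous and the chain rule applies. The ratio $t=B/A$ and the continuous polar angle $\theta$ of $v$ then obey
\begin{equation}\label{eq:riccati}
dt=(\Phi+t\,\Xi)^2\,d\nu\,,\qquad d\theta=\frac{(e\cdot v)^2}{|v|^2}\,d\nu\,.
\end{equation}
At large distance $\psi$ is proportional to $\cos(kr+\delta_0)$, $J_0-\tan\delta_0\,Y_0$, or $\sin(kr+\delta_0)/r$. Comparing with $\Phi+t\,\Xi$, we find in every dimension
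\begin{equation}\label{eq:dictionary}
V_0^{\OS}(k)=\frac{S_D\hbar^2}{m}\,t(\infty)\,,\qquad
V_0(k)=\frac{S_D\hbar^2}{m}\,b\,,\qquad b=\int\Phi^2\,d\nu\,,
\end{equation}
where $S_D=2,\,2\pi,\,4\pi$, and the second formula is the definition of the exact s-wave component. The OS approximation therefore consists in dropping $t\,\Xi$ from Eq.~(\ref{eq:riccati}).

Two symmetries of Eq.~(\ref{eq:system}) will be used. The first is the change of basis $v\to gv$, $e\to (g^{T})^{-1}e$, where $g$ is a constant real matrix with $\det g=1$. It includes the rescaling $(\Phi,\Xi,t)\to(\lambda\Phi,\Xi/\lambda,\lambda^2t)$. The second is the reflection $(\Xi,B,d\nu)\to(-\Xi,-B,-d\nu)$, which exchanges attraction and repulsion.

For $k>0$ we define the normalized basis $(\hat\Phi,\hat\Xi)$ by setting $\ell=0$ and rescaling with $\lambda^2=1/k,\ \pi/2,\ k$ for $D=1,2,3$. In this basis the final value of $\theta$ is $-\delta_0$, which also fixes the branch of the phase shift \cite{chadan}. Moreover,
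\begin{equation}\label{eq:nicholson}
r^{D-1}(\hat\Phi^2+\hat\Xi^2)\le 1/k\,,
\end{equation}
with equality for $D=1,3$. For $D=2$ this holds because $x[J_0(x)^2+Y_0(x)^2]$ increases to the limit $2/\pi$ \cite[Sec.~13.74]{watson}.

Our basic tool is the identity, valid for every real $z$,
\begin{equation}\label{eq:identity}
(1+zt^2)(z\Phi^2+\Xi^2)-z(\Phi+t\,\Xi)^2=(zt\,\Phi-\Xi)^2\,.
\end{equation}
In any basis, for $d\nu\ge0$ and as long as $1+zt^2>0$, it gives
\begin{equation}\label{eq:master}
\frac{z\,dt}{1+zt^2}\le(z\Phi^2+\Xi^2)\,d\nu\,.
\end{equation}
The case $z=1$ is the familiar bound $d\theta\le|e|^2d\nu$ of the variable-phase method. Optimal results are obtained by adapting $z$, or the basis, to the potential.

We remark that for $d\nu\ge0$ Eq.~(\ref{eq:system}) is a canonical system. The product and the determinant of integrated coefficients that appear below were used in Ref.~\cite{lpw} to estimate the Weyl coefficient of such systems, at non-real spectral parameter and up to universal constants.

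\section{Optimal results for general potentials}

\subsection{Potentials of arbitrary sign}

Let $\bar V_0(k)=S_D\hbar^2\bar b/m$ be the s-wave component of $|V|$, which equals $|V_0(k)|$ when $V$ has one sign. Define the dimensionless parameter
\begin{equation}
\kappa=\sqrt{\bar b\,\bar c}\,.
\end{equation}
\emph{For $D=1,2,3$, every $k\ge0$, every cutoff and every potential with $\kappa<\pi/4$, the OS approximation is finite and}
\begin{equation}\label{eq:main}
\big|V_0^{\OS}(k)-V_0(k)\big|\le E(\kappa)\,\bar V_0(k)\,,
\end{equation}
\emph{where $E(0)=0$ and}
\begin{equation}\label{eq:E}
E(\kappa)=\frac{2\tan\varphi}{\varphi+\sin\varphi\cos\varphi}-1\,,\qquad
\varphi^2-\sin^2\!\varphi\cos^2\!\varphi=4\kappa^2\,,\qquad 0<\varphi<\frac\pi2\,.
\end{equation}
\emph{For every $k>0$ and every $0<\kappa<\pi/4$, equality holds for a bounded potential of finite range. For every $k>0$ and every $\kappa\ge\pi/4$ there is a potential for which $V_0^{\OS}(k)$ is infinite.}

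The angle $\varphi$ is unique, since both functions $\varphi\pm\sin\varphi\cos\varphi$ increase from $0$ to $\pi/2$. Differentiation shows that $E$ is increasing. For small $\kappa$ we have $\varphi^2\simeq\sqrt3\,\kappa$ and $E\simeq2\varphi^2/3$, so that
\begin{equation}\label{eq:Esmall}
E(\kappa)=\frac{2}{\sqrt3}\,\kappa+O(\kappa^2)\,.
\end{equation}

To derive Eq.~(\ref{eq:main}), we first note that if $\kappa=0$ then $\Phi$ or $\Xi$ vanishes on the support of the potential, and $t(\infty)=b$. If $\kappa>0$, we use the rescaling, which changes neither $\kappa$ nor $|t-b|/\bar b$, to arrange that
\begin{equation}\label{eq:frame}
\bar b=\tfrac12(\varphi+\sin\varphi\cos\varphi)\,,\qquad
\bar c=\tfrac12(\varphi-\sin\varphi\cos\varphi)\,.
\end{equation}
Let $T$ solve $dT=(|\Phi|+T|\Xi|)^2|d\nu|$ with $T(0)=0$. The Cauchy--Schwarz inequality gives $d\arctan T\le(\Phi^2+\Xi^2)|d\nu|$, and therefore $\arctan T\le\bar b+\bar c=\varphi<\pi/2$. Thus $T$ exists for all $r$, and $T\le\tan\varphi$. Since $|dt|\le(|\Phi|+|t||\Xi|)^2|d\nu|$, the comparison principle for scalar differential equations gives $|t|\le T$. In particular $t$ has no pole. Subtracting $b$ from the integral of Eq.~(\ref{eq:riccati}), we obtain
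\begin{equation}
|t(\infty)-b|\le\int\big(2T|\Phi\Xi|+T^2\Xi^2\big)|d\nu|=T(\infty)-\bar b\le\tan\varphi-\bar b=E(\kappa)\,\bar b\,,
\end{equation}
which is Eq.~(\ref{eq:main}).

To show that the bound is attained, let $k>0$ and write $e=\rho(r)(\cos\alpha(r),\sin\alpha(r))$, after any convenient rescaling. The Wronskian gives $r^{D-1}\rho^2\alpha'=1$. Hence $\alpha$ is increasing, and it is unbounded because free solutions have infinitely many zeros. We fix its branch so that $\alpha=0$ at a chosen zero of $\Xi$, allowing $\rho<0$, and take
\begin{equation}\label{eq:extremal}
U(r)=\alpha'(r)^2\quad\text{for } 0<\alpha(r)<\varphi\,,\qquad U(r)=0\quad\text{elsewhere.}
\end{equation}
Then $d\nu=d\alpha/\rho^2$ on the support, Eq.~(\ref{eq:frame}) holds, and $t=\tan\alpha$ solves Eq.~(\ref{eq:riccati}) there. So $t(\infty)=\tan\varphi$, which gives equality. For $\varphi=\pi/2$ we get $\kappa=\pi/4$ and $A(\infty)=0$. Adding a repulsive shell at a more distant zero of $\Xi$ leaves $A$ and $\bar c$ unchanged and increases $\bar b$ at will. This produces a divergence for every larger $\kappa$.

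In the normalized basis, Eq.~(\ref{eq:extremal}) is a square barrier of height equal to the collision energy. It occupies $0<kr<\varphi$ for $D=1$, and $\pi/2<kr<\pi/2+\varphi$ for $D=3$. For comparison, the usual Hilbert--Schmidt estimate of the Born series bounds the norm of the kernel by $\sqrt2\,\kappa$. It gives the error $\sqrt2\kappa/(1-\sqrt2\kappa)$ for $\kappa<1/\sqrt2$, so that neither its slope nor its threshold is optimal.

The two trends found in Ref.~\cite{ls} now follow in quantitative form. Consider first weak coupling. We have $|\Phi|\le1$ and $|\Xi|\le\xi$ for all $k$, where $\xi=r$, $\frac43+|\ln(r/R_\Lambda)|$, $1/r$ for $D=1,2,3$. For $D=2$ we used the inequality $|Y_0(x)-\frac2\pi(\ln\frac x2+\gamma_E)J_0(x)|<8/(3\pi)$ \cite[App.~A]{khuri}. Therefore
\begin{equation}
\kappa\le\kappa_*=\Big(\int|d\nu|\int\xi^2|d\nu|\Big)^{1/2}.
\end{equation}
If $\kappa_*<\pi/4$, Eq.~(\ref{eq:main}) holds with $E(\kappa_*)$ at all momenta simultaneously, and $\kappa_*$ is proportional to the coupling. For $D=1,3$, a square well of strength $\gamma$ and radius $R$ has $\kappa_*=m|\gamma|R^2/(\sqrt3\hbar^2)$, and a delta shell has $\kappa_*=m|\gamma|R/\hbar^2$.

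Consider next high momentum, and let
\begin{equation}\label{eq:eps}
\varepsilon=\frac1k\int_0^\infty|U(r)|\,dr\,.
\end{equation}
By Eq.~(\ref{eq:nicholson}), $\bar b+\bar c\le\varepsilon$ in the normalized basis, so that $\kappa\le\varepsilon/2$ for $D=1,3$. For $D=2$ the rescaled $\Xi$ is $\hat\Xi-(2\ell/\pi)\hat\Phi$, and the triangle inequality gives $\kappa\le(1/2+2|\ell|/\pi)\,\varepsilon$. When $U$ is integrable, the error relative to $\bar V_0$ is thus $O(1/k)$ for $D=1,3$, and $O(\ln k/k)$ for $D=2$ at fixed cutoff.

\subsection{Potentials with layers of definite sign}

More can be said, with no restriction on the coupling, if the sign of the potential is known. Consider a radial interval, or layer, in which $V$ does not change sign, and define
\begin{equation}
M=\int_{\rm layer}\begin{pmatrix}\Phi^2&\Phi\Xi\\ \Phi\Xi&\Xi^2\end{pmatrix}|d\nu|\,,\qquad\Delta=\sqrt{\det M}\,.
\end{equation}
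If $\Delta=0$, as for a single shell, all the vectors $e$ on the support are parallel. The layer then acts exactly as $v\to(1\pm\mathsf JM)v$, with the upper sign for repulsion. If $\Delta>0$, let $\eta,\chi>0$ be the unique solutions of
\begin{equation}\label{eq:etachi}
\eta^2-\sin^2\eta=\sinh^2\chi-\chi^2=4\Delta^2\,,
\end{equation}
and define two angles by
\begin{equation}\label{eq:omegapm}
\Delta\cot\omega_+=\tfrac12(1+\eta\cot\eta)\,,\qquad
\Delta\cot\omega_-=\tfrac12(1+\chi\coth\chi)\,.
\end{equation}
Here $0<\omega_-<\pi/2$, while $\omega_+$ lies between the same consecutive multiples of $\pi$ as $\eta$, and equals $\eta$ when $\eta$ is a multiple of $\pi$.

\emph{Across the layer the vector $M^{1/2}v$ turns, counterclockwise for repulsion and clockwise for attraction, through a total angle $\omega$ satisfying}
\begin{equation}\label{eq:omega}
\omega_-\le\omega\le\omega_+\,.
\end{equation}
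\emph{For every $k>0$, every positive definite $M$, either sign and every entering vector, each value in the open interval is attained by a finite array of delta shells.}

By reflection it is enough to consider repulsion. Let $M'$ be any positive definite matrix with $\det M'=\det M$, and let $O$ be a rotation. The change of basis $g=M'^{-1/2}OM^{1/2}$ sends $M$ to $M'$. It preserves $\omega$, because $M'^{1/2}gv=OM^{1/2}v$. We choose $O$ so that the entering vector is a positive multiple of $(1,0)$. Computing the scalar and vector products of the entering and outgoing vectors $M'^{1/2}v$, we find
\begin{equation}\label{eq:cot}
\Delta\cot\omega=M'_{11}\cot\theta+M'_{12}\,.
\end{equation}
Thus $\omega$ is an increasing function of the outgoing polar angle $\theta$, and the two coincide at the multiples of $\pi$. By Eq.~(\ref{eq:etachi}) we are free to take for $M'$ either of the matrices
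\begin{equation}\label{eq:frames}
M_\eta=\frac12\begin{pmatrix}\eta+\frac12\sin2\eta&\sin^2\eta\\[0.5ex] \sin^2\eta&\eta-\frac12\sin2\eta\end{pmatrix},\qquad
M_\chi=\frac12\begin{pmatrix}\frac12\sinh2\chi+\chi&-\sinh^2\chi\\[0.5ex]-\sinh^2\chi&\frac12\sinh2\chi-\chi\end{pmatrix}.
\end{equation}

With $M'=M_\eta$, the bound $d\theta\le|e|^2d\nu$ gives $\theta\le\operatorname{tr}M_\eta=\eta$. At $\theta=\eta$ the right-hand side of Eq.~(\ref{eq:cot}) equals $(1+\eta\cot\eta)/2$, which proves $\omega\le\omega_+$.

With $M'=M_\chi$, we claim that $\theta\ge\arctan(\tanh\chi)$. Since $\theta$ is nondecreasing, this is clear if $\theta$ reaches $\pi/4$. Otherwise $0\le t<1$ throughout the layer, and Eq.~(\ref{eq:master}) with $z=-1$ gives $\artanh t\ge M'_{11}-M'_{22}=\chi$ at the exit. At $\cot\theta=\coth\chi$ the right-hand side of Eq.~(\ref{eq:cot}) equals $(1+\chi\coth\chi)/2$, which proves $\omega\ge\omega_-$. The attainability statement is proved in Appendix A.

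This result applies to any potential with finitely many sign changes, for instance a finite repulsive core followed by an attractive tail. For fixed $M$ and $\omega$, the outgoing polar angle is an increasing function of the entering one, and it is also monotonic in $\omega$. In the normalized basis, the upper bound on $-\delta_0$ is therefore obtained by using $\omega_+$ in each repulsive layer and $\omega_-$ in each attractive one. The opposite choice gives the lower bound. The layers can be constructed independently, so this interval is optimal given their matrices, signs and order, with their positions left free.

If the whole potential has one sign, we can treat it as a single layer. Set $\mu=\int\Phi\Xi\,d\nu$, so that $\Delta^2=\kappa^2-\mu^2$. In the basis (\ref{eq:basis}), Eqs.~(\ref{eq:dictionary}) and (\ref{eq:cot}) give $\Delta\cot\omega=V_0/V_0^{\OS}+\mu$ for either sign. For $0<\Delta<\pi/2$ we have $\omega_+<\pi$, and Eq.~(\ref{eq:omega}) becomes
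\begin{equation}\label{eq:ratio}
\frac{1+\eta\cot\eta}{2}\ \le\ \frac{V_0(k)}{V_0^{\OS}(k)}+\mu\ \le\ \frac{1+\chi\coth\chi}{2}\,.
\end{equation}
The two sides are $1\mp\Delta/\sqrt3+O(\Delta^2)$. For a delta shell the interval reduces to the point $1$, while the potential (\ref{eq:extremal}) with $\varphi=\eta$ attains the lower end.

We remark that $V_0^{\OS}\approx V_0/(1-\mu)$ is the first-order Fredholm, or determinantal, approximation \cite{jostpais,baker}. Equation (\ref{eq:ratio}) therefore gives its optimal error as well. The constant $1/\sqrt3$ is the one in Plackett's bound on the mean difference of two samples in terms of the standard deviation \cite{plackett}. When $\Xi/\Phi$ is monotonic on the support, Eq.~(\ref{eq:ratio}) reduces to that bound at lowest order.

For $D=2$, a change of cutoff adds a multiple of $\Phi$ to $\Xi$. It leaves both $\Delta$ and the middle member of Eq.~(\ref{eq:ratio}) unchanged. Since $d\mu/d\ln\Lambda=b$, for $b\neq0$ exactly one cutoff gives $\mu=0$, and this choice minimizes $\kappa$. At $k=0$ it is fixed by $\ln R_\Lambda=\int rV\ln r\,dr/\int rV\,dr$.

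\subsection{Bounds from the phase shift alone}

In applications the potential is the unknown quantity. Let $V$ have one sign, let $k>0$, and let $\varepsilon$ in Eq.~(\ref{eq:eps}) be finite. Assume $0<|\delta_0(k)|<\pi/2$, and set
\begin{equation}
\tau=|\tan\delta_0(k)|\,,\qquad
w=\int\hat\Phi^2|d\nu|=\frac{m|V_0(k)|}{\hbar^2}\times
\begin{cases}1/(2k)\,,&D=1\\ 1/4\,,&D=2\\ k/(4\pi)\,,&D=3\end{cases}
\end{equation}
In these variables the OS approximation, with $\ell=0$, reads $w=\tau$. For $z>-1/\tau^2$ define the elementary function
\begin{equation}
h(z)=\int_0^\tau\frac{ds}{1+zs^2}\,.
\end{equation}
\emph{In all three dimensions, the exact s-wave component satisfies}
\begin{equation}\label{eq:data}
\sup_{z>1}\ \frac{z\,h(z)-\varepsilon}{z-1}\ \le\ w\ \le\ \inf_{-1/\tau^2<z<1}\ \frac{\varepsilon-z\,h(z)}{1-z}\,.
\end{equation}
\emph{For every $\tau>0$ and $\varepsilon>\arctan\tau$, each bound is approached by a sequence of potentials whose data converge to $(\tau,\varepsilon)$.}

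To derive this, we take $d\nu\ge0$ by reflection and work in the normalized basis, where $t$ increases from $0$ to $\tau$. Integrating Eq.~(\ref{eq:master}) and using Eq.~(\ref{eq:nicholson}) gives
\begin{equation}\label{eq:zh}
z\,h(z)\le zw+\int\hat\Xi^2d\nu\le zw+\varepsilon-w\,.
\end{equation}
Solving for $w$, separately for $z>1$ and $z<1$, yields Eq.~(\ref{eq:data}). At $z=1$ we recover the classical inequality $\arctan\tau\le\varepsilon$, so the optimality statement covers all admissible data except this borderline case. Optimality is proved in Appendix A.

When $U$ is an integrable function, $\varepsilon$ is itself determined by the phase shift:
\begin{equation}\label{eq:highk}
\varepsilon=\frac2k\lim_{p\to\infty}p\,|\delta_0(p)|\,.
\end{equation}
This is the standard high-energy limit. Indeed, Eq.~(\ref{eq:main}) in the normalized basis gives $\tau=w[1+O(1/p)]$ at momentum $p$, and $pw\to\frac12\int|U|\,dr$ by the Riemann--Lebesgue lemma. For $D=2$ one also uses that $\frac\pi2xJ_0(x)^2-\cos^2(x-\frac\pi4)$ is bounded and tends to zero. Equations (\ref{eq:data}) and (\ref{eq:highk}) thus enclose $V_0(k)$ using scattering data only, and no cutoff appears in two dimensions.

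\subsection{Low-momentum couplings}

Effective field theories use the coefficients of $V_0(k)=g_0+g_2k^2+\dots$, which are related to those of the Fourier transform by $\tilde g_0=g_0$ and $\tilde g_2=g_2/2$ \cite{ls}. Let $g_0^{\OS}$ and $g_2^{\OS}$ be the corresponding coefficients of Eq.~(\ref{eq:os}). For $D=3$, for example, they are $4\pi\hbar^2a_s/m$ and $2\pi\hbar^2a_s^2r_s/m$, with $a_s$ the scattering length and $r_s$ the effective range \cite{lbs}.

Let $V$ have arbitrary sign and vanish for $r>R$. For $D=2$ we choose the cutoff so that $R_\Lambda\ge R$; any other choice shifts $1/V_0^{\OS}$ by a known constant. We define $n_j=\int r^j|d\nu|$ and
\begin{equation}
(\beta,\zeta)=
\begin{cases}
\big(Rn_0,\ \ 2\beta/3\big)\,,&D=1\\[0.5ex]
\big(\int\ln(R_\Lambda/r)\,|d\nu|,\ \ \beta+n_0/2\big)\,,&D=2\\[0.5ex]
\big(n_{-1},\ \ 2\beta\big)\,,&D=3
\end{cases}
\end{equation}
For $D=3$, $\beta=\int r|U|\,dr$ is the Bargmann integral \cite{bargmann}. Let $\bar g_0=S_D\hbar^2n_0/m$ and $\bar g_2=S_D\hbar^2n_2/(Dm)$, which equal $|g_0|$ and $|g_2|$ when $V$ has one sign.

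\emph{For $\beta<1$ we have}
\begin{equation}\label{eq:g}
|g_0^{\OS}-g_0|\le\frac{\beta}{1-\beta}\,\bar g_0\,,\qquad
|g_2^{\OS}-g_2|\le\left[\frac{\beta}{1-\beta}+\frac{\zeta}{(1-\beta)^2}\right]\bar g_2\,.
\end{equation}
\emph{Both are equalities for a delta shell, which is repulsive and located at $r=R$ for $D=1$, and attractive for $D=2,3$.}

The derivation is given in Appendix B. The first inequality is the classical geometric-series estimate, and the new one is the second. They show that the delta shell studied in Ref.~\cite{ls} has the largest errors among all potentials with the same $\beta$ and $\zeta$. In three dimensions, for instance, the worst-case relative errors of $g_0$ and $g_2$ at weak coupling are $\beta$ and $3\beta$.

\section{Conclusions}

We have determined the worst-case error of the OS approximation for general central potentials in $D=1,2,3$. It is given by one function $E(\kappa)$, which is finite exactly for $\kappa<\pi/4$. This turns the weak-coupling and high-momentum behavior found for two models in Ref.~\cite{ls} into an optimal inequality. The two model shapes also play a special role in the general theory: square barriers saturate the bound at nonzero momentum for $D=1,3$, and delta shells saturate the bounds on the couplings. Beyond weak coupling, three integrals per layer confine the phase shift to an optimal interval. For potentials of one sign, the phase shift in turn confines $V_0(k)$ to an optimal interval.

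Condition (\ref{eq:bc}) excludes hard cores and, for $D=3$, singularities as strong as $1/r$. The optimality statements of Sections 3.1--3.3 refer to $k>0$ and to potentials whose range is not prescribed. At $k=0$, or for small $kR$ with known $R$, the inequalities remain valid but need not be optimal. Finding the optimal bounds at fixed $kR$ is a natural continuation of this work.

\section*{Appendix A: Extremal arrays of delta shells}

Fix $k>0$ and a basis. By reflection we consider only repulsion. Take an auxiliary system
\begin{equation}\label{eq:aux}
\frac{dv}{ds}=\mathsf Jf(s)f(s)^Tv\,,\qquad 0\le s\le s_1\,,
\end{equation}
where $f$ is a continuous real vector function. We show that it can be approximated by delta shells having exactly the same matrix $M=\int ff^Tds$.

Divide $[0,s_1]$ into $N$ equal intervals. The integral $M_j$ of $ff^T$ over the $j$-th interval is positive semidefinite, so it is the sum of at most two matrices of the form $aa^T$. As shown in Section 3.1, $e(r)$ points along any given line at arbitrarily large radii. Each $aa^T$ can therefore be written as $\nu_0\,e(r)e(r)^T$ with $\nu_0>0$. The radii can be chosen in increasing order and beyond any given radius. The resulting array has matrix $\sum_jM_j=M$.

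The shells of the $j$-th interval have transfer matrix $1+\mathsf JM_j+O(N^{-2})$, and the same is true of Eq.~(\ref{eq:aux}) on that interval. The accumulated difference is $O(N^{-1})$, and $v$ moves by $O(N^{-1})$ within each interval. The trajectories therefore converge uniformly. Since $v\ne0$, so do their continuous polar angles.

For Eq.~(\ref{eq:omega}) we use, in the two bases of Eq.~(\ref{eq:frames}),
\begin{align}
f&=(\cos s,\ \sin s)\,,& v&=(\cos s,\ \sin s)\,,& &0\le s\le\eta\,,\\
f&=(\cosh s,\ -\sinh s)\,,& v&=(\cosh s,\ \sinh s)\,,& &0\le s\le\chi\,.
\end{align}
Both solve Eq.~(\ref{eq:aux}). Their matrices are $M_\eta$ and $M_\chi$, and they give $\omega=\omega_+$ and $\omega=\omega_-$. Returning to the original basis, we obtain two arrays with the prescribed $M$ and with angles arbitrarily close to $\omega_+$ and $\omega_-$. Place the second array outside the first, and multiply their strengths by $x$ and $1-x$, respectively. The total matrix is $M$ for all $0\le x\le1$, and $\omega$ is continuous in $x$. Every intermediate value is thus attained.

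For Eq.~(\ref{eq:data}) we use, in the normalized basis,
\begin{equation}
f(s)=\frac{(1,\ zs)}{1+zs^2}\,,\qquad 0\le s\le\tau\,.
\end{equation}
Then $t=s$ solves $dt/ds=(f_1+tf_2)^2$, and the right-hand side of Eq.~(\ref{eq:identity}) vanishes. Hence Eq.~(\ref{eq:zh}) is an equality, with $w=\int f_1^2\,ds$ and $\varepsilon$ equal to
\begin{equation}
\varepsilon(z)=\int_0^\tau\frac{1+z^2s^2}{(1+zs^2)^2}\,ds\,.
\end{equation}
This function is continuous, equals $\arctan\tau$ at $z=1$, and diverges both as $z\to-1/\tau^2$ and as $z\to\infty$. It therefore takes any prescribed value $\varepsilon>\arctan\tau$ on each side of $z=1$. The two corresponding systems attain the two bounds in Eq.~(\ref{eq:data}).

The approximating arrays have exactly the same $w$, and their $\tau$ converges to the prescribed value. For $D=1,3$ they also have exactly the same $\varepsilon$. For $D=2$ their $\varepsilon$ converges to it when the shells are taken to large radii, where $kr(\hat\Phi^2+\hat\Xi^2)\to1$.

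\section*{Appendix B: Born series at low momentum}

Integrating Eq.~(\ref{eq:system}) with the normalization $A(\infty)=1$ gives the standing-wave equation
\begin{equation}\label{eq:ls}
u(r)=\Phi(r)+\int G(r,r')\,u(r')\,d\nu(r')\,,\qquad G=\Phi(r_<)\,\Xi(r_>)\,,\qquad t(\infty)=\int\Phi\,u\,d\nu\,,
\end{equation}
where $r_<$ and $r_>$ are the smaller and the larger of $r,r'$. We label the coefficients of $k^0$ and $k^2$ by the subscripts $0$ and $2$.

At $k=0$ we have $G_0=\Xi_0(r_>)$, and $\sup_{r\le R}\int|G_0|\,|d\nu(r')|\le\beta$. For $\beta<1$, Eq.~(\ref{eq:ls}) is then solved by iteration among the bounded functions on $[0,R]$, with
\begin{equation}\label{eq:u0}
|u_0|\le\frac1{1-\beta}\,,\qquad|u_0-1|\le\frac\beta{1-\beta}\,.
\end{equation}
Since $t_0-b_0=\int(u_0-1)\,d\nu$, the first inequality in Eq.~(\ref{eq:g}) follows.

The functions $\Phi$ and $\Xi$ are entire in $k^2$. For bounded complex $k$ and $r\le R$, $\Phi$ is bounded and $|\Xi|\le C(1+|\Xi_0|)$. The integral operator is therefore analytic in $k^2$, and so is $u$ near $k=0$. Differentiating Eq.~(\ref{eq:ls}), and using the symmetry of $G$ together with $\Phi_2=-r^2/(2D)$, we find
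\begin{equation}\label{eq:t2}
t_2-b_2=-\frac1D\int r^2(u_0-1)\,d\nu+\iint u_0(r)\,G_2(r,r')\,u_0(r')\,d\nu(r)\,d\nu(r')\,.
\end{equation}
By Eq.~(\ref{eq:u0}), the second inequality in Eq.~(\ref{eq:g}) follows once we show that
\begin{equation}\label{eq:G2}
\iint|G_2|\,|d\nu(r)|\,|d\nu(r')|\le\frac{\zeta\,n_2}{D}\,.
\end{equation}

For $D=1$ we have
\begin{equation}
-G_2=r_>\Big(\frac{r_<^2}{2}+\frac{r_>^2}{6}\Big)\le\frac R3\,(r^2+r'^2)\,,
\end{equation}
and the integral is at most $2Rn_0n_2/3$, as required.

For $D=3$ we have
\begin{equation}
G_2=\frac{r_<^2}{6r_>}+\frac{r_>}{2}\le\frac13\Big(\frac{r^2}{r'}+\frac{r'^2}{r}\Big),
\end{equation}
because the difference equals $(r_>-r_<)^2(r_<+2r_>)/(6rr')$. The integral is at most $2\beta n_2/3$.

For $D=2$, let $L(r)=\ln(R_\Lambda/r)\ge0$. The series of $Y_0$ gives $\Xi=-L\,J_0(kr)+k^2r^2/4+O(k^4)$, so that
\begin{equation}
G_2=\frac{r^2+r'^2}{4}\,L(r_>)+\frac{r_>^2}{4}\le\frac{r^2+r'^2}{8}\,\big[L(r)+L(r')+1\big]\,.
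\end{equation}
The inequality is equivalent to $\tanh y\le y$ with $y=\ln(r_>/r_<)$. Since $r^2$ increases and $L$ decreases, Chebyshev's integral inequality gives $n_0\int r^2L\,|d\nu|\le n_2\beta$. The integral in Eq.~(\ref{eq:G2}) is then at most $(2\beta+n_0)n_2/4=\zeta n_2/2$.

Finally, for the delta shells specified in Section 3.4 we have $u_0=1/(1-\beta)$ at the shell. All the estimates of $G_2$ are equalities there, and the two terms of Eq.~(\ref{eq:t2}) have the same sign. Both bounds in Eq.~(\ref{eq:g}) are therefore attained. For $D=2$, prescribed values of $\beta$ and $n_0$ are realized by the shell of radius $R_\Lambda e^{-\beta/n_0}$.

\end{document}
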